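\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\el}{\ensuremath{\mathcal{E\!L}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Req}{\mathcal{P}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\rd}{\mathit{rd}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\tow}{\mathit{tow}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\Neg}{\mathit{Neg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal Repairs of \el\ TBoxes:\\ Construction and Undecidability}
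\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repair of a Description Logic ontology is optimal if it gets rid of the unwanted consequences and no other repair retains strictly more of the remaining ones. For \el, known methods achieve optimality by keeping the TBox, or at least the premises of its axioms, fixed. We study optimal repairs of \el\ TBoxes over a finite signature without such restrictions. An optimal repair always exists, and can be computed, if the part of the TBox that must be preserved is cycle-restricted, and in particular if it is empty. No weaker condition on this part gives the same guarantee, and the repairs can be of non-elementary size. In general, it is undecidable whether an optimal repair exists, even if only one inclusion between two concept names may be changed. Optimality of a given repair is decidable, which makes the existence problem $\Sigma^0_1$-complete.
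\end{abstract}

\section{Introduction}

Description logics (DLs) \cite{BHLS17} are the formal basis of the ontology language OWL, and the tractable DL \el\ \cite{BBL05} underlies several large ontologies in biology and medicine. Most of the knowledge in such an ontology resides in its TBox, a finite set of inclusions between concepts. When a reasoner derives a wrong inclusion, the TBox has to be changed, and the change should cost as few of the other consequences as possible.

The traditional remedy is to locate the responsible axioms \cite{ScCo03} and to delete some of them. Less is lost if they are weakened instead \cite{TC18,BKNP18}, but the usual forms of weakening still discard more than is necessary. Suppose, for instance, that the axiom $\mathit{Mushroom}\sqsubseteq\mathit{Edible}$ is found to be wrong. Generalizing its right-hand side leaves a tautology. Yet its consequences
$$
\begin{array}{l}
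\mathit{Mushroom}\sqcap\mathit{Cultivated}\sqsubseteq\mathit{Edible},\\[.3em]
\exists\mathit{ingredient}.\mathit{Mushroom}\sqsubseteq\exists\mathit{ingredient}.\mathit{Edible}
\end{array}
$$
can both be retained without bringing the error back. Baader, Kriegel, Nuradiansyah, and Pe\~naloza \cite{BKNP18} formulated the ideal that weakening approximates. They divide an ontology into a static part, which must be preserved, and a refutable part, and call a repair \emph{optimal} if its set of consequences is maximal among those of all repairs. They also gave an \el\ ontology, with a static TBox and a refutable assertion, that has no optimal repair. This raises the questions of when optimal repairs exist and how they can be found.

For repairs that change only the data and leave the TBox alone, these questions have been answered. Optimal repairs can be computed if anonymous individuals are admitted \cite{BKKN21}, and their existence is decidable if they are not \cite{BKKN22}; see \cite{BKK23} for a survey. Less is known about repairing the TBox itself. Kriegel \cite{Krie22} computes repairs that are optimal among those whose premises are taken from the input. Hieke, Kriegel, and Nuradiansyah \cite{HKN21} construct a countermodel to the unwanted inclusion and axiomatize the consequences of the TBox that hold in it, using methods that go back to the finite bases of Baader and Distel \cite{BaDi08}. We adopt their use of countermodels. In belief change, it is known that a closest finitely representable theory need not exist \cite{GOR23}, and that expressive Boolean logics have uncomputable contraction functions \cite{KlRi25}. To our knowledge, neither an algorithm for unrestricted optimal repairs of \el\ TBoxes nor the status of their existence problem was known.

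In this paper, we settle both questions, over a finite signature. Our first result is that an optimal repair exists and can be computed whenever the static part is cycle-restricted (Corollary~\ref{cor:exist}). Nothing is assumed about the refutable part. Thus every \el\ TBox has an optimal repair if all of its axioms may be changed. Cycle-restricted TBoxes are exactly the static parts for which this guarantee holds (Theorem~\ref{thm:iff}), and the non-elementary cost of the algorithm cannot be avoided (Proposition~\ref{prop:size}).

Our main result is that the existence of an optimal repair is \emph{undecidable} in general (Theorem~\ref{thm:undec}). This is so although subsumption in \el\ takes polynomial time, and although other problems that ask whether an \el\ theory has a finite axiomatization, such as the existence of uniform interpolants, are decidable \cite{LSW12}. It follows that, even without a static part, one cannot decide whether a given classical repair can be improved to an optimal one. Finally, we show that optimality of a given repair is decidable (Theorem~\ref{thm:check}). Hence an optimal repair can be found whenever there is one, but there is no computable bound on its size.

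\section{Basic definitions}

We first fix notation for \el\ and recall the one fact about subsumption that we take from the literature. We then define repairs and prove two lemmas that are used throughout.

\subsection{Description Logics}

A \emph{signature} consists of \emph{finite} sets of concept names and role names. \emph{Concepts} are terms built from concept names and $\top$ with the operations $C\sqcap D$ and $\exists r.C$. For a word $u=r_1\cdots r_n$ of role names, $\exists u.C$ stands for $\exists r_1.\cdots\exists r_n.C$. A \emph{GCI} is an expression $C\sqsubseteq D$, with \emph{premise} $C$, and a \emph{TBox} is a finite set of GCIs. The \emph{depth} $\rd(\cdot)$ of a concept, GCI, or TBox is the maximal nesting of existential restrictions in it.

An interpretation $\I$ assigns to concept names subsets of a non-empty domain $\Delta^\I$, and to role names binary relations on it. Then $\top^\I=\Delta^\I$, conjunction is intersection, and $(\exists r.C)^\I$ is the set of elements with an $r$-successor in $C^\I$. An element \emph{satisfies} $C$ if it lies in $C^\I$, and it satisfies $C\sqsubseteq D$ if it lies in $D^\I$ or outside $C^\I$. We write $\I\models\gamma$ if all elements satisfy the GCI $\gamma$. Models of a TBox $\T$ and entailment $\T\models\gamma$ are defined as usual, and $\Con(\T)$ is the set of GCIs entailed by $\T$. Entailment is decidable in polynomial time \cite{BBL05}.

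The \emph{type} $\tp(d)$ of an element $d$ is the set of concepts it satisfies, and $\tp_k(d)$ consists of those of depth at most $k$. Up to equivalence there are only finitely many concepts of depth at most $k$, and representatives can be listed effectively. Hence $\tp_k(d)$ contains a concept $\chi_k(d)$ that is subsumed by all its members.

\begin{lemma}[\cite{LuWo10}]\label{lem:struct}
We have $\T\models E\sqsubseteq\exists r.F$ iff
\begin{enumerate}
\item[(a)] $E$ has a top-level conjunct $\exists r.G$ with $\T\models G\sqsubseteq F$, or
\item[(b)] $\T$ has a subconcept $\exists r.H$ with $\T\models E\sqsubseteq\exists r.H$ and $\T\models H\sqsubseteq F$.
\end{enumerate}
\end{lemma}

Let $S$ be a finite non-empty set of concepts that is closed under subconcepts and contains those of $\T$. The \emph{canonical model} of $\T$ over $S$ has an element $x_C$ for every $C\in S$. This element belongs to the concept name $A$ iff $\T\models C\sqsubseteq A$, and it has $x_D$ as an $r$-successor iff $\T\models C\sqsubseteq\exists r.D$. Induction on $F$, using Lemma~\ref{lem:struct}, gives
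$$
\tp(x_C)=\{F\mid\T\models C\sqsubseteq F\}.
$$
In particular, the canonical model is a model of $\T$.

\subsection{Repairing TBoxes}

The following is the definition from \cite{BKNP18}, specialized to TBoxes. We allow several unwanted consequences, and count the static part as belonging to the repair.

\begin{definition}
A \emph{repair problem} consists of a signature, a \emph{static} TBox $\T_s$, a \emph{refutable} TBox $\T_r$, and a finite non-empty set $\Req$ of GCIs, each of which is entailed by $\T:=\T_s\cup\T_r$ but not by $\T_s$. A \emph{repair} is a TBox $\R$ over the signature such that
$$
\Con(\T_s)\subseteq\Con(\R)\subseteq\Con(\T)\setminus\Req.
$$
It is \emph{optimal} if there is no repair $\R'$ with $\Con(\R)\subsetneq\Con(\R')$.
\end{definition}

The signature has to be finite for this notion to be of interest. With infinitely many concept names, every repair could be improved by adding $X\sqcap C\sqsubseteq D$, where $C\sqsubseteq D$ is in $\Req$ and $X$ is unused.

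An interpretation \emph{refutes} $\Req$ if it violates every GCI in $\Req$. For a repair $\R$, let $\I_\R$ be its canonical model over the subconcepts of $\R\cup\Req$, restricted to the elements reachable from those $x_C$ for which $C$ is a premise in $\Req$. This is a finite model of $\R$ that refutes $\Req$. Following \cite{HKN21}, we associate with every interpretation $\I$ the set
$$
\Theta(\I):=\{\gamma\mid\T\models\gamma\text{ and }\I\models\gamma\},
$$
which is closed under entailment. Its members of depth at most $k$ form, up to equivalence, a TBox $\Theta_k(\I)$.

\begin{lemma}\label{lem:crit}
A repair $\R$ is optimal iff $\Con(\R)=\Theta(\I)$ for every model $\I$ of $\R$ that refutes $\Req$.
\end{lemma}

\begin{proof}
For such a model, $\Con(\R)\subseteq\Theta(\I)$. If $\gamma\in\Theta(\I)\setminus\Con(\R)$, then $\R\cup\{\gamma\}$ is a strictly better repair. Conversely, if $\R'$ is a strictly better repair, then $\I_{\R'}$ is a model of $\R$ that refutes $\Req$, and $\Con(\R)\subsetneq\Con(\R')\subseteq\Theta(\I_{\R'})$.
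\end{proof}

The criterion is strong because a TBox does not notice changes that are made far enough away.

\begin{lemma}\label{lem:graft}
Let $\I,\K$ be disjoint models of a TBox $\R$ of depth at most $k$, where $k\geq1$. Let $\J$ be their union together with some new edges from $\Delta^\I$ to $\Delta^\K$. Assume that, for each new $r$-edge $(d,e)$, we have $d\in(\exists r.\chi_{k-1}(e))^\I$. Then every element has the same $\tp_k$ in $\J$ as before, and $\J$ is a model of $\R$.
\end{lemma}

\begin{proof}
Nothing changes for the elements of $\K$. For $d\in\Delta^\I$ and $\rd(C)\leq k$, we show by induction on $C$ that $d\in C^\J$ implies $d\in C^\I$; the converse is clear. The only case of interest is $C=\exists r.G$. If the witness is an old successor, the induction hypothesis applies. If it is a new successor $e$, then $G\in\tp_{k-1}(e)$ and the assumption applies.
\end{proof}

\section{Constructing Optimal Repairs}

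By Lemma~\ref{lem:crit}, an optimal repair is a finite axiomatization of a set $\Theta(\I)$. We show that such an axiomatization exists if $\I$ has no long paths, and derive a repair algorithm from this. Afterwards we examine the limits of the construction.

\subsection{Countermodels of Bounded Height}

An interpretation has \emph{height at most $h$} if it contains no path with $h+1$ edges.

\begin{proposition}\label{prop:base}
Let $\I$ have height at most $h$, and let $k=\max\{h+2,\rd(\T)\}$. Then $\Con(\Theta_k(\I))=\Theta(\I)$.
\end{proposition}

\begin{proof}
Let $\J$ be a model of $\Theta_k(\I)$. We must show that all its elements satisfy $\Theta(\I)$. Call an element \emph{deep} if a path with $h+1$ edges starts at it, and \emph{shallow} otherwise. A shallow element $e$ only satisfies concepts of depth at most $h$. Thus $\chi_h(e)$ is subsumed by every member of $\tp(e)$, and shallow elements have only finitely many types.

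\medskip\noindent
\emph{\textbf{Claim 1:}} Let $\Lambda$ be a set of GCIs closed under entailment, and let $e$ be shallow. If $e$ satisfies all GCIs $\chi_h(e)\sqsubseteq F$ in $\Lambda$ with $\rd(F)\leq h+1$, then it satisfies all of $\Lambda$.

\smallskip\noindent
\emph{Proof of claim.} Let $E\sqsubseteq F$ be in $\Lambda$ and $e\in E^\J$. Then $\chi_h(e)\sqsubseteq F$ is in $\Lambda$. If $\rd(F)>h$, then $\Lambda$ also contains $\chi_h(e)\sqsubseteq\exists u.\top$ for some $u$ of length $h+1$, and $e$ would be deep. So $\rd(F)\leq h$ and $e\in F^\J$.

\medskip
Taking $\Lambda=\Theta(\I)$ settles the shallow elements. Now let $U$ be the set of elements that satisfy all GCIs in $\Con(\T)$ of depth at most $k$. Every deep element belongs to $U$. Indeed, if $E\sqsubseteq F$ is such a GCI and $|u|=h+1$, then $E\sqcap\exists u.\top\sqsubseteq F$ has depth at most $k$ and holds vacuously in $\I$, so it holds in $\J$.

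\medskip\noindent
\emph{\textbf{Claim 2:}} If $e\in U$ satisfies $\exists r.G$, then it has an $r$-successor in $U\cap G^\J$.

\smallskip\noindent
\emph{Proof of claim.} We may assume that all $r$-successors of $e$ in $G^\J$ are shallow. Choose one of them, $e'$, whose type is maximal, and put $E=\chi_h(e')$. Let $\T\models E\sqsubseteq F$ with $\rd(F)\leq h+1$. The GCI $\exists r.E\sqsubseteq\exists r.(E\sqcap F)$ is in $\Con(\T)$ and has depth at most $k$. Hence $e$ has an $r$-successor $e''$ satisfying $E\sqcap F$. Then $\tp(e'')\supseteq\tp(e')$, and maximality makes the two types equal. Thus $e'\in F^\J$. Claim~1 with $\Lambda=\Con(\T)$ now gives $e'\in U$.

\medskip
By Claim~2 and induction on concepts, restricting $\J$ to $U$ does not change the types of the elements of $U$. The restriction is a model of $\T$ since $k\geq\rd(\T)$. Therefore the deep elements satisfy $\Con(\T)$, which includes $\Theta(\I)$.
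\end{proof}

Call a repair $\R$ \emph{$h$-bounded} if it entails no GCI $C\sqsubseteq\exists u.\top$ where $C$ is a premise in $\Req$ and $|u|=h+1$. In this case $\I_\R$ has height at most $h$.

\paragraph{Optimal repair algorithm:} given an $h$-bounded repair $\R_0$, put $k=\max\{h+2,\rd(\T)\}$ and start with
$$
\R:=\R_0\cup\{C\sqcap\exists u.\top\sqsubseteq D\mid (C\sqsubseteq D)\in\Req,\ |u|=h+1\}.
$$
Go through the GCIs $\gamma\in\Con(\T)$ of depth at most $k$, up to equivalence and in any order. Add $\gamma$ to $\R$ whenever $\R\cup\{\gamma\}$ entails no member of $\Req$.

\begin{theorem}\label{thm:greedy}
The algorithm returns an optimal repair that entails $\R_0$ and is equivalent to a TBox of depth at most $k$.
\end{theorem}

\begin{proof}
The GCIs added at the start follow from $\T$ and hold vacuously in $\I_{\R_0}$. So the initial TBox is a repair, and hence so is the output $\R$. Let $\R'$ be any repair that entails $\R$. It is $h$-bounded, since otherwise one of the GCIs added at the start would make it entail a member of $\Req$. By Proposition~\ref{prop:base}, $\Theta_k(\I_{\R'})$ entails $\Theta(\I_{\R'})$, and thus $\R'$. Every $\gamma\in\Theta_k(\I_{\R'})$ was added by the algorithm, because $\I_{\R'}$ is a model of $\R\cup\{\gamma\}$ that refutes $\Req$. Hence $\R$, $\Theta_k(\I_{\R'})$, and $\R'$ are all equivalent. This proves optimality, and the choice $\R'=\R$ gives the bound on the depth.
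\end{proof}

A TBox is \emph{cycle-restricted} \cite{BBM12} if it entails no GCI $C\sqsubseteq\exists u.C$ with $u$ non-empty. The empty TBox is an example. The canonical model of such a TBox over $S$ is acyclic, and so has height at most $|S|$.

\begin{corollary}\label{cor:exist}
If $\T_s$ is cycle-restricted, then an optimal repair exists and can be computed. If all of $\T$ is cycle-restricted, then every repair is entailed by an optimal one, there are only finitely many optimal repairs up to equivalence, and all of them can be computed.
\end{corollary}

\begin{proof}
Let $h$ be the number of subconcepts of $\T\cup\Req$. In the first case, $\T_s$ is an $h$-bounded repair. In the second case, every repair is $h$-bounded, and so is entailed by an optimal repair of depth at most $k$. It remains to list the repairs of depth at most $k$ and keep those that are maximal under entailment.
\end{proof}

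\begin{example}
Take the signature $\{A,B,r\}$, $\T_s=\emptyset$, and $\T_r=\Req=\{A\sqsubseteq B\}$. Then
$$
\R=\{A\sqcap\exists r.\top\sqsubseteq B,\ \ \exists r.A\sqsubseteq\exists r.(A\sqcap B)\}
$$
is an optimal repair. To see this, let $\I$ consist of a single point in $A$, without edges. In a model of $\R$, an element that violates $A\sqsubseteq B$ has the type of this point, and deleting all such elements does not change the types of the others. Hence $\Con(\R)=\Theta(\I)$, and $\Theta(\J)\subseteq\Theta(\I)$ for every model $\J$ of $\R$ that refutes $\Req$. Lemma~\ref{lem:crit} applies.
\end{example}

\subsection{Limits of the Construction}

The condition on the static part in Corollary~\ref{cor:exist} cannot be relaxed.

\begin{theorem}\label{thm:iff}
A TBox $\T_s$ is cycle-restricted iff every repair problem with static part $\T_s$, over any finite signature, has an optimal repair.
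\end{theorem}

\begin{proof}
One direction is Corollary~\ref{cor:exist}. For the other, let $\T_s\models C\sqsubseteq\exists u.C$ with $u$ non-empty. Take new concept names $A,B,X$, and put $\T_r=\{A\sqsubseteq B\}$ and $\Req=\{A\sqcap C\sqsubseteq B\}$. Suppose that $\R$ is an optimal repair, of depth at most $k$ with $k\geq1$. Write $u^{k+1}=rv$ with a role name $r$, so that $|v|\geq k$.

Since $X$ does not occur in $\T\cup\Req$, no GCI $A\sqcap C\sqsubseteq\exists v'.X$ follows from $\T$. Thus $X$ is empty in $\I_\R$, and Lemma~\ref{lem:crit} yields
$$
\R\models A\sqcap C\sqcap\exists r.\exists v.X\sqsubseteq B.
$$
In a canonical model of $\T_s$, the element $x_C$ has an $r$-successor at which a $v$-path starts. Unravel the model at this successor into a tree $\K$ with root $e$, and put the end point of one such path into $X$. Then $\K$ is a model of $\T$, because $A$ is empty in it. As $X$ occurs only at distance at least $k$ from $e$, we have $\T_s\models C\sqsubseteq\exists r.\chi_{k-1}(e)$. By Lemma~\ref{lem:graft}, adding an $r$-edge from the element $x_{A\sqcap C}$ of $\I_\R$ to $e$ gives a model of $\R$. In this model, $x_{A\sqcap C}$ violates the displayed GCI, a contradiction.
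\end{proof}

The running time of the algorithm is bounded by a tower of exponentials of height $k+O(1)$. Such a tower is unavoidable, already for writing down the result. Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$.

\begin{proposition}\label{prop:size}
Let $\T_s=\emptyset$, $\T_r=\{A\sqsubseteq B\}$, and $\Req=\{\exists s.(A\sqcap G_n)\sqsubseteq\exists s.B\}$, where $G_n=\exists r^n.(Y_1\sqcap\dots\sqcap Y_6)$. Every optimal repair has at least $\tow(n)$ subconcepts.
\end{proposition}

\begin{proof}
We first define sets $\mathcal G_n$ of pairwise incomparable concepts that subsume $G_n$. Let $\mathcal G_0=\{Y_1,\dots,Y_6\}$. Given $\mathcal G_n$, split it into pairs. For every way of selecting one concept from each pair, put the conjunction of the $\exists r.G$, for the selected $G$, into $\mathcal G_{n+1}$. These conjunctions are incomparable by Lemma~\ref{lem:struct}. As $|\mathcal G_{n+1}|=2^{|\mathcal G_n|/2}$, induction gives $|\mathcal G_n|\geq2\,\tow(n)+4$.

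Let $\R$ be an optimal repair, $G\in\mathcal G_n$, and $E=B\sqcap\exists s.(A\sqcap G)$. The syntax tree of $\exists s.(A\sqcap B\sqcap G_n)$ is a model of $\T$ whose root satisfies the premise in $\Req$ and in which $E$ is empty. Hence $E$ is empty in $\I_\R$ too, and Lemma~\ref{lem:crit} gives $\R\models E\sqsubseteq\exists s.(A\sqcap B\sqcap G)$. On the other hand $\R\not\models A\sqcap G\sqsubseteq B$, because $\R$ is a repair. By Lemma~\ref{lem:struct}, $\R$ has a subconcept $\exists s.H$ with $\R\models E\sqsubseteq\exists s.H$ and $\R\models H\sqsubseteq A\sqcap G$. Both GCIs follow from $\T$, and Lemma~\ref{lem:struct} for $\T$ turns the first into $\T\models A\sqcap G\sqsubseteq H$. So $H$ and $A\sqcap G$ are equivalent w.r.t.\ $\T$. Different $G\in\mathcal G_n$ give concepts $A\sqcap G$ that are inequivalent w.r.t.\ $\T$, and therefore different $H$.
\end{proof}

\section{Undecidability of the Existence Problem}

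We now admit arbitrary static parts. The reduction rests on a conflict between optimality and finiteness. Optimality forces a repair to entail that certain infinite paths carry a label $N$ at every large depth. A finite TBox will only be able to achieve this by committing itself to one of several concept names $L_a$. This yields a choice of letters, although \el\ has no disjunction. Since each choice is expressed by a GCI, it is the same at all elements that satisfy the premise, and this lets us compare positions of a word that are far apart. The mechanism is related to the non-existence of least common subsumers w.r.t.\ cyclic TBoxes \cite{ZaTu13}. The axioms for $L_a$ are modelled on the pair $A\sqsubseteq\exists r.A$, $\exists r.A\sqsubseteq A$ in the counterexample of \cite{BKNP18}.

\subsection{The Reduction}

We reduce from a tiling problem in which the rows are written one after the other.

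\begin{definition}
A \emph{shift system} consists of a finite alphabet $\Gamma$, a map $c:\Gamma\to\mathbb Z_3$, a \emph{start letter} $a_0$ with $c(a_0)=0$, a set of \emph{final} letters, a set of \emph{marked} letters $a$, all with $c(a)=1$, and relations $\mathsf H,\mathsf V\subseteq\Gamma\times\Gamma$. A \emph{run} is a word $w_0\cdots w_n$ such that $w_0=a_0$, $c(w_i)=i\bmod3$, $(w_i,w_{i+1})\in\mathsf H$ for $i<n$, and $w_i$ is final iff $i=n$. We require that every run has exactly one position $q$ with a marked letter. The run is a \emph{solution} if $(w_i,w_{i+q})\in\mathsf V$ for $0\leq i\leq n-q$.
\end{definition}

\begin{lemma}\label{lem:shift}
The halting problem is many-one reducible to the question whether a shift system has a solution.
\end{lemma}

\begin{proof}
By the usual encoding of configurations as rows (see, e.g., \cite{vEB97}), the halting problem reduces to the following question. Given finitely many square tiles with coloured edges, can some rectangle be covered with copies of them so that adjacent edges have the same colour and the boundary is white? Two such rectangles can be stacked, so we may ask for at least two rows. Consider the words
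$$
\#^{p_0}y_0\,\#^{p_1}y_1\cdots\#^{p_m}y_m\,\#\qquad(m\geq1,\ p_j\geq1)
$$
in which each $y_j$ is a non-empty row of matching tiles that is white at both ends, $y_0$ is white at the bottom, $y_m$ is white at the top, and $q:=p_0+|y_0|\equiv1\pmod3$. Put a mark on the first $\#$ after $y_0$, which has position $q$. These words form a regular language. Take a nondeterministic automaton for it whose initial state has exactly one outgoing transition and whose accepting states have none.

The letters are the pairs of a transition and a residue, and $c$ returns the residue. The start letter is the initial transition with residue $0$. A letter is final if it enters an accepting state, and marked if it reads the mark and has residue $1$. The relation $\mathsf H$ holds between consecutive transitions. Thus runs are the accepting runs of the automaton. Let $\mathsf V$ relate two letters if both read $\#$, marked or not, or if both read tiles and the top of the first matches the bottom of the second. In a solution the occurrences of $\#$ repeat with period $q$, so the $y_j$ have equal length and form a tiling. Conversely, a tiling gives a solution if all $p_j$ are set to the same suitable value.
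\end{proof}

Fix a shift system. The role names are $r$, $t$, and the \emph{side roles}, which are $s_0,s_1,s_2$ and one role $s_{ab}$ for each $(a,b)\notin\mathsf V$ with $c(b)=c(a)+1$. Let $\Sigma_a$ consist of $s_{c(a)}$ and all side roles of the form $s_{ab}$ or $s_{ba}$. Since we count modulo $3$,
\begin{equation}\label{eq:disj}
\text{if }c(b)=c(a)+1,\text{ then }\ \Sigma_a\cap\Sigma_b=\emptyset\ \text{ iff }\ (a,b)\in\mathsf V.
\end{equation}
The concept names are $Z$, the \emph{main names} $A,B,O_0,O_1,O_2$, and the \emph{tail names} $Q$, $N$, and $L_a$ for $a\in\Gamma$. The signature contains nothing else. We abbreviate $W_a:=\exists s_{c(a)}.L_a$, to be read as ``the letter $a$ is written here.''

The static TBox $\T_s$ consists of five groups of GCIs, in which $a,b$ range over $\Gamma$ and $j$ over $\mathbb Z_3$.
\begin{itemize}
\item[(S1)] $Z\sqsubseteq Y$, \ $Z\sqsubseteq\exists\rho.Z$, \ and \ $\exists\rho.Z\sqsubseteq Z$, for all concept names $Y$ and role names $\rho$.
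\item[(S2)] $Q\sqsubseteq\exists t.Q$, \quad $L_a\sqsubseteq Q\sqcap N\sqcap\exists t.L_a$, \quad $\exists t.L_a\sqsubseteq L_a$.
\item[(S3)] $\exists r.L_a\sqsubseteq Z$, as well as \ $\exists\rho.Y\sqsubseteq Z$ \ and \ $\exists\rho.\exists\rho'.\top\sqsubseteq Z$ for all main names $Y$ and role names $\rho\neq r$, $\rho'\neq t$.
\item[(S4)] $\exists\sigma.L_a\sqsubseteq O_{c(a)}$ for all side roles $\sigma$, \quad $\exists r.O_{j+1}\sqsubseteq O_j$, \quad $O_j\sqcap O_{j+1}\sqsubseteq Z$.
\item[(S5)] $\begin{array}[t]{@{}l@{\qquad}l}
A\sqsubseteq B\sqcap W_{a_0},\\
W_a\sqsubseteq B&\text{if $a$ is marked},\\
W_a\sqsubseteq\exists\sigma.L_a&\text{if }\sigma\in\Sigma_a,\\
W_a\sqsubseteq\exists r.\exists s_{c(a)+1}.Q&\text{if $a$ is not final},\\
W_a\sqcap\exists r.W_b\sqsubseteq Z&\text{if }(a,b)\notin\mathsf H.
\end{array}$
\end{itemize}
The rest of the repair problem is
$$
\T_r:=\{B\sqsubseteq Z\},\qquad\Req:=\{A\sqsubseteq Z\}.
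$$
Clearly $\T\models A\sqsubseteq Z$. To see that $\T_s\not\models A\sqsubseteq Z$, take an element in $A,B,O_0$. Give it $\sigma$-edges, for $\sigma\in\Sigma_{a_0}$, to a $t$-loop in $Q,N,L_{a_0}$, and an unlabelled $r$-successor that has an $s_1$-edge to a $t$-loop in $Q$. This is a model of $\T_s$ in which $Z$ is empty.

By (S1), $Z$ behaves like the bottom concept. In a model of $\T_s$, its instances satisfy all concepts. We call the other elements \emph{consistent}; their successors are consistent too. In particular,
\begin{equation}\label{eq:triv}
\text{if }\T\models E\sqsubseteq\exists u.B\text{ for some word }u,\text{ then }\T\models E\sqsubseteq F\text{ for all }F.
\end{equation}
A \emph{tail element} is a $\rho$-successor of a consistent element, where $\rho\neq r$. By (S3), it belongs to no main name and has only $t$-successors, which are again tail elements. Together with (S2), this gives the following.

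\begin{lemma}\label{lem:tail}
In a model of $\T_s$, a concept satisfied by a tail element contains only the role $t$ and tail names. If it contains $L_a$, then the element belongs to $L_a$.
\end{lemma}

\subsection{From Optimal Repairs to Solutions}

A \emph{context} $E[\cdot]$ is a concept with one hole, and $E[G]$ is the result of filling the hole with $G$. The next lemma says that an optimal repair has to choose letters, and has to stop.

\begin{lemma}\label{lem:choice}
Let $\R$ be an optimal repair of depth at most $k$, where $k\geq1$.
\begin{enumerate}
\item For every side role $\sigma$ and every context $E[\cdot]$ with top-level conjunct $B$, there is $a\in\Gamma$ such that $\R\models E[\exists\sigma.Q]\sqsubseteq E[\exists\sigma.L_a]$.
\item $\R\models B\sqcap\exists r^k.\top\sqsubseteq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use optimality. Let $\K$ have elements $y_{i,m}$ for $i,m\geq0$, with $r$-edges from $y_{i+1,m}$ to $y_{i,m}$ and $t$-edges from $y_{0,m+1}$ to $y_{0,m}$. Put $y_{0,0}$ into $N$, and leave all other concept names empty. No premise of $\T$ is satisfied in $\K$, so $\K$ is a model of $\T$ and hence of $\R$. Form $\J$ from the disjoint union of $\I_\R$ and $\K$ by adding, for every $m\geq k$,
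\begin{itemize}
\item a $t$-edge to $y_{0,m}$ from each element of $\I_\R$ that satisfies $Q$;
\item an $r$-edge to $y_{k-1,m}$ from each element of $\I_\R$ that satisfies $\exists r^k.\top$.
\end{itemize}
Up to equivalence, $\chi_{k-1}(y_{0,m})=\exists t^{k-1}.\top$ and $\chi_{k-1}(y_{k-1,m})=\exists r^{k-1}.\top$. Also $\T_s\models Q\sqsubseteq\exists t^k.\top$. So Lemma~\ref{lem:graft} applies, and $\J$ is a model of $\R$. It still refutes $\Req$, and thus $\Con(\R)=\Theta(\J)$ by Lemma~\ref{lem:crit}.

For all $m>k$, the GCIs $Q\sqsubseteq\exists t^m.N$ and $B\sqcap\exists r^k.\top\sqsubseteq\exists r^k.\exists t.\exists t^m.N$ hold in $\J$. In view of (\ref{eq:triv}), we obtain for all $m>k$
\begin{align}
\R&\models E[\exists\sigma.Q]\sqsubseteq E[\exists\sigma.\exists t^m.N],\label{eq:f1}\\
\R&\models B\sqcap\exists r^k.\top\sqsubseteq\exists r^k.\exists t.\exists t^m.N.\label{eq:f2}
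\end{align}
Next we use that $\R$ is finite.

\medskip\noindent
\emph{\textbf{Claim:}} Let $G$ be a concept, $F[\cdot]$ a context, and $\rho\neq r$. If $\R$ entails $G\sqsubseteq F[\exists\rho.\exists t^m.N]$ for all $m>k$, then it entails $G\sqsubseteq F[\exists\rho.L_a]$ for some $a$.

\smallskip\noindent
\emph{Proof of claim.} This is trivial if $\R\models G\sqsubseteq Z$. Otherwise $x_G$ is consistent in the canonical model of $\R$ over the set $S$ of subconcepts of $\R$ and $G$. Choose $m>k$ larger than the depth of every concept in $S$. Fix witnesses for the fact that $x_G$ satisfies $F[\exists\rho.\exists t^m.N]$. The witness for the displayed $\exists\rho$ is a tail element $x_C$ with $C\in S$. It satisfies $\exists t^m.N$, so $\R$, and hence $\T$, entails $C\sqsubseteq\exists t^m.N$. It also satisfies $C$, so by Lemma~\ref{lem:tail} the concept $C$ contains only $t$ and tail names.

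Suppose that no $L_a$ occurs in $C$. Take the syntax tree of $C$, and connect each of its nodes in $Q$ by a $t$-edge to a new element that has a $t$-loop and belongs only to $Q$. This is a model of $\T$. Its root satisfies $C$, but not $\exists t^m.N$, because $m>\rd(C)$. This is a contradiction. Hence some $L_a$ occurs in $C$, and $x_C$ belongs to $L_a$ by Lemma~\ref{lem:tail}. The same witnesses now show that $x_G$ satisfies $F[\exists\rho.L_a]$, which proves the claim.

\medskip
Applied to (\ref{eq:f1}), the claim gives the first statement. Applied to (\ref{eq:f2}), it gives $\R\models B\sqcap\exists r^k.\top\sqsubseteq\exists r^k.\exists t.L_a$ for some $a$. The second statement follows by $\exists t.L_a\sqsubseteq L_a$, $\exists r.L_a\sqsubseteq Z$, and (S1).
\end{proof}

\begin{proposition}\label{prop:onlyif}
If there is an optimal repair $\R$ of depth at most $k$, where $k\geq1$, then the shift system has a solution with at most $k$ letters.
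\end{proposition}

\begin{proof}
For a word $w=w_0\cdots w_i$ let
$$
\langle w\rangle:=W_{w_0}\sqcap\exists r.(W_{w_1}\sqcap\exists r.(\cdots\sqcap\exists r.W_{w_i})\cdots).
$$
We build a run letter by letter, maintaining $\R\models A\sqsubseteq B\sqcap\langle w\rangle$. By (S5) this holds for $w=a_0$. Assume that it holds for $w_0\cdots w_i$, that $w_i$ is not final, and let $j=c(w_i)+1$. By (S5), we can add the conjunct $\exists r.\exists s_j.Q$ next to the innermost $W_{w_i}$. By Lemma~\ref{lem:choice}(1), we can then replace this $Q$ by some $L_a$. Recall that $\R\not\models A\sqsubseteq Z$. By (S4), an instance of $W_{w_i}\sqcap\exists r.\exists s_j.L_a$ belongs to both $O_{c(w_i)}$ and $O_{c(a)-1}$, so $c(a)=j$. Thus $\exists s_j.L_a=W_a$, and the last GCI of (S5) gives $(w_i,a)\in\mathsf H$. We put $w_{i+1}:=a$.

By Lemma~\ref{lem:choice}(2), the word never gets more than $k$ letters. So the process ends with a run $w_0\cdots w_n$, where $n<k$. Let $q$ be its marked position. In a model of $\R$ that refutes $\Req$, there is an $r$-path $z_0,\dots,z_n$ of consistent elements such that $z_0$ satisfies $A$ and $z_i$ satisfies $W_{w_i}$. Then $z_0$ satisfies $B\sqcap O_0$, and $z_q$ satisfies $B\sqcap O_1$.

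Suppose that $(w_i,w_{i+q})\notin\mathsf V$. As $q\equiv1\pmod3$, there is a role $\sigma\in\Sigma_{w_i}\cap\Sigma_{w_{i+q}}$ by (\ref{eq:disj}). By (S5) and (S2), both $z_0$ and $z_q$ satisfy $B\sqcap\exists r^i.\exists\sigma.Q$. By Lemma~\ref{lem:choice}(1), there is a single letter $a$ such that both satisfy $\exists r^i.\exists\sigma.L_a$. By (S4), both belong to $O_{c(a)-i}$. So one of them belongs to two different $O_j$, which contradicts its consistency. Hence the run is a solution.
\end{proof}

\subsection{From Solutions to Optimal Repairs}

\begin{proposition}\label{prop:if}
If the shift system has a solution with $k$ letters, then there is an optimal repair of depth at most $k$.
\end{proposition}

\begin{proof}
Let $w_0\cdots w_n$ be the solution, so $k=n+1$, and let $q\geq1$ be its marked position. Define $\I$ as follows.
\begin{itemize}
\item For each letter $a$ there is an element $e_a$ with a $t$-loop. It belongs to $Q$, $N$, and $L_a$.
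\item There is an $r$-path $d_0,\dots,d_n$. The element $d_i$ belongs to $O_{c(w_i)}$ and has a $\sigma$-edge to $e_{w_i}$ for each $\sigma\in\Sigma_{w_i}$.
\item $A^\I=\{d_0\}$, $B^\I=\{d_0,d_q\}$, and $Z^\I=\emptyset$.
\end{itemize}
Then $W_a^\I=\{d_i\mid w_i=a\}$, and inspection of (S1)--(S5) shows that $\I$ is a model of $\T_s$. It refutes $\Req$, and each element has at most one successor for each role. Since $\rd(\T_s)=2\leq k$, the TBox $\R:=\Theta_k(\I)$ is a repair. We show that it is optimal.

Let $C_i$ be the conjunction of the concept names of $d_i$, of the $\exists\sigma.L_{w_i}$ for $\sigma\in\Sigma_{w_i}$, and, if $i<n$, of $\exists r.C_{i+1}$. Then $d_i\in C_i^\I$ and $\rd(C_i)=k-i$.

\medskip\noindent
\emph{\textbf{Claim 1:}} Let $x$ be a consistent element of a model of $\T_s$.
\begin{enumerate}
\item[(i)] If $x$ satisfies $C_i$, then $\tp(d_i)\subseteq\tp(x)$.
\item[(ii)] If $\tp_{k-i}(x)\subseteq\tp(d_i)$, then $\tp(x)\subseteq\tp(d_i)$.
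\end{enumerate}
\emph{Proof of claim.} Both parts are proved by downward induction on $i$. For (i), it suffices to note that by (S2) every instance of $L_a$ satisfies all of $\tp(e_a)$. For (ii), the concept names of $x$ are among those of $d_i$. Let $y$ be a $\rho$-successor of $x$. Then $d_i$ satisfies $\exists\rho.\chi_{k-i-1}(y)$, so it has a $\rho$-successor $y'$ with $\tp_{k-i-1}(y)\subseteq\tp(y')$. We need $\tp(y)\subseteq\tp(y')$. If $\rho=r$, then $y'=d_{i+1}$ and the induction hypothesis applies. Otherwise $y'=e_{w_i}$, and $y$ is a tail element that belongs to no $L_a$ with $a\neq w_i$. By Lemma~\ref{lem:tail}, the concepts in $\tp(y)$ contain only $t$, $Q$, $N$, and $L_{w_i}$, and so they hold at $e_{w_i}$.

\medskip\noindent
\emph{\textbf{Claim 2:}} Let $x$ be a consistent element of a model of $\R$, and assume that an instance of $B$ is reachable from $x$. Then $\tp(x)$ is some $\tp(d_i)$ or is $\tp(d_0)\cap\tp(d_q)$.

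\smallskip\noindent
\emph{Proof of claim.} No instance of $B$ is reachable from a tail element, so $x$ satisfies $\exists r^m.B$ for some $m\geq0$. The GCI $\exists r^{q+1}.B\sqsubseteq Z$ belongs to $\Theta_k(\I)$, and hence $m\leq q<k$. Put $E=\chi_k(x)$ and $U=E^\I$. By (\ref{eq:triv}), $\T$ entails every GCI with premise $E$. The definition of $\R$ therefore gives:
\begin{equation}\label{eq:U}
x\text{ satisfies every concept }F\text{ with }\rd(F)\leq k\text{ and }U\subseteq F^\I.
\end{equation}
Taking $F=Z$ shows that $U$ is not empty. As $U\subseteq(\exists r^m.B)^\I$, either $U=\{d_i\}$ for some $i$, or $U=\{d_0,d_q\}$. By Claim~1(ii), $\tp(x)\subseteq\tp(d)$ for all $d\in U$.

If $U=\{d_i\}$, then $x$ satisfies $C_i$ by (\ref{eq:U}), and Claim~1(i) gives $\tp(x)=\tp(d_i)$. Now let $U=\{d_0,d_q\}$. Because the run is a solution, (\ref{eq:disj}) shows that $d_i$ and $d_{i+q}$ never have an outgoing side role in common, and neither has a $t$-edge. Hence a concept that holds at both $d_0$ and $d_q$ contains no role other than $r$, and has depth at most $n-q$. By (\ref{eq:U}), $x$ satisfies it. Thus $\tp(x)=\tp(d_0)\cap\tp(d_q)$, and the claim is proved.

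\medskip
It follows that every element $x$ of a model of $\R$ satisfies $\Theta(\I)$. This is trivial if $x$ belongs to $Z$. If no instance of $B$ is reachable from $x$, then the elements reachable from $x$ form a model of $\T$. In the remaining case, Claim~2 shows that $x$ satisfies every GCI that holds in $\I$. So $\Con(\R)=\Theta(\I)$.

Finally, let $\J$ be a model of $\R$ that refutes $\Req$, and let $x\in A^\J$ be consistent. Then $x\in B^\J$, and since $A^\I=\{d_0\}$, Claim~2 gives $\tp(x)=\tp(d_0)$. In particular $x$ satisfies $C_0$, so for every $i\leq n$ an $r$-path of length $i$ leads from $x$ to an instance $z_i$ of $C_i$. We have $\tp(d_i)\subseteq\tp(z_i)$ by Claim~1(i). Conversely, if $z_i$ satisfies $F$, then $x$ and hence $d_0$ satisfy $\exists r^i.F$, and so $d_i$ satisfies $F$. Thus $\tp(z_i)=\tp(d_i)$, and every $d_i$ satisfies $\Theta(\J)$. So does every $e_a$, because $e_a$ with its loop is a model of $\T$. Therefore $\Theta(\J)\subseteq\Theta(\I)=\Con(\R)$, and $\R$ is optimal by Lemma~\ref{lem:crit}.
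\end{proof}

Lemma~\ref{lem:shift} and Propositions~\ref{prop:onlyif} and~\ref{prop:if} prove the main theorem.

\begin{theorem}\label{thm:undec}
It is undecidable whether a repair problem has an optimal repair. This holds even if $\T_r$ and $\Req$ each consist of one inclusion between concept names, $\T_s$ has depth two, and the signature is that of $\T_s$.
\end{theorem}

The ontologies of \cite{BKNP18} may also contain assertions about individuals. This makes no difference here. The TBox $\T$ has a one-point model in which all concept and role names are empty, so it entails only tautological assertions. Hence the theorem also holds for optimal repairs as defined there.

\begin{corollary}\label{cor:undec}
\begin{enumerate}
\item No computable function of a repair problem bounds the depth of its shallowest optimal repair in all cases where there is one.
\item For repair problems without a static part, it is undecidable whether a given repair is entailed by an optimal one, even if it arises by deleting a single axiom.
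\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:onlyif}, such a function would bound the length of a shortest solution of a shift system, which contradicts Lemma~\ref{lem:shift}. For the second statement, declare all of $\T$ refutable. The optimal repairs of this problem that entail $\T_s=\T\setminus\{B\sqsubseteq Z\}$ are exactly the optimal repairs of the original problem.
\end{proof}

\section{Recognizing Optimal Repairs}

We return to arbitrary repair problems and show that the criterion of Lemma~\ref{lem:crit} can be checked. There are infinitely many GCIs and infinitely many models to consider, and we treat these two difficulties in turn.

A \emph{congruence} is an equivalence relation on concepts that is compatible with $\sqcap$ and with each $\exists r$. If it has at most $m$ classes, then every class contains a term of height at most $m$, since a subterm can be replaced by a congruent proper subterm of itself. For a TBox $\T$ and a finite set $S$ of concepts, let $\cl_\T(E):=\{H\in S\mid\T\models E\sqsubseteq H\}$. The following fact is standard; we include the short argument.

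\begin{lemma}\label{lem:cong}
If $S$ is closed under subconcepts and contains those of $\T$, then having the same value of $\cl_\T$ is a congruence.
\end{lemma}

\begin{proof}
For $E=E_1\sqcap E_2$ put $C=\bigsqcap\cl_\T(E_1)\sqcap\bigsqcap\cl_\T(E_2)$, and for $E=\exists r.E_1$ put $C=\exists r.\bigsqcap\cl_\T(E_1)$. It suffices to show $\cl_\T(E)=\cl_\T(C)$, where $\supseteq$ is clear. Add to a canonical model, over a large enough set, a new element $x$ with the concept names and successors of $x_C$. In the first case, also give it the concept names and successors of $x_{E_1}$ and $x_{E_2}$. In the second case, give it the $r$-successor $x_{E_1}$. Every concept name or existential restriction from $S$ that $x$ gains in this way is already in $\cl_\T(C)$. So $\tp(x)\cap S=\cl_\T(C)$, and the result is a model of $\T$ in which $x$ satisfies $E$.
\end{proof}

\begin{proposition}\label{prop:test}
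Given a repair $\R$ and a finite model $\I$ of $\R$, it is decidable whether $\Theta(\I)\subseteq\Con(\R)$.
\end{proposition}

\begin{proof}
Call a GCI in $\Theta(\I)\setminus\Con(\R)$ a \emph{counterexample}. This property is decidable, so it is enough to compute a finite set of GCIs that contains a counterexample if there is one. Let $S$ consist of the subconcepts of $\T\cup\R$. The \emph{profile} of a concept $E$ is
$$
\pi(E):=(\cl_\T(E),\ \cl_\R(E),\ E^\I).
$$
Equality of profiles is a congruence by Lemma~\ref{lem:cong}. For a concept $F$ let
$$
\Pos(F):=\{\pi(G)\mid\T\models G\sqsubseteq F\},\qquad\Neg(F):=\{\pi(G)\mid\R\not\models G\sqsubseteq F\},
$$
where $G$ ranges over all concepts. Write $F\approx F'$ if $F$ and $F'$ agree on the five sets
$$
F^\I,\quad\{H\in S\mid\T\models H\sqsubseteq F\},\quad\{H\in S\mid\R\models H\sqsubseteq F\},\quad\Pos(F),\quad\Neg(F).
$$
A bound on the number of classes of $\approx$ is computable.

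\medskip\noindent
\emph{\textbf{Claim 1:}} The relation $\approx$ is a congruence.

\smallskip\noindent
\emph{Proof of claim.} For $F_1\sqcap F_2$, the last set is the union of the corresponding sets for $F_1$ and $F_2$, and the other four are the intersections. For $\Pos$ this uses that $\pi(G_1)=\pi(G_2)$ implies $\pi(G_1\sqcap G_2)=\pi(G_1\sqcap G_1)=\pi(G_1)$.

Now let $F\approx F'$. Then $\exists r.F$ and $\exists r.F'$ agree on the first set, and by Lemma~\ref{lem:struct} also on the second and third. Moreover, if $\pi(E)=\pi(E')$, then
\begin{equation}\label{eq:b}
\text{case (b) of Lemma~\ref{lem:struct} holds for }E,F\text{ iff it holds for }E',F',
\end{equation}
both for $\T$ and for $\R$. Suppose that $\T\models E\sqsubseteq\exists r.F$. In case (b), also $\T\models E\sqsubseteq\exists r.F'$. In case (a), we use $\Pos(F)=\Pos(F')$ to replace the concept $G$ by some $G'$ with the same profile and $\T\models G'\sqsubseteq F'$. This does not change the profile of $E$. In both cases, $\pi(E)\in\Pos(\exists r.F')$. Suppose next that $\R\not\models E\sqsubseteq\exists r.F$. Then $\R\not\models G\sqsubseteq F$ for every top-level conjunct $\exists r.G$ of $E$. Replace each such $G$ by some $G'$ with the same profile and $\R\not\models G'\sqsubseteq F'$. For the resulting $E'$, neither (a) nor (b) holds, so $\pi(E)=\pi(E')\in\Neg(\exists r.F')$. The claim follows by symmetry.

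\medskip\noindent
\emph{\textbf{Claim 2:}} Let $E\sqsubseteq\exists r.F$ be a counterexample whose premise has the least depth among all counterexamples, and let $F\approx F'$. Then there is a counterexample $E'\sqsubseteq\exists r.F'$.

\smallskip\noindent
\emph{Proof of claim.} For every top-level conjunct $\exists r.G$ of $E$ we have $\R\not\models G\sqsubseteq F$. We replace $G$ by a concept $G'$ with the same profile, as follows. If $\T\not\models G\sqsubseteq F$, we use $\Neg$ to choose $G'$ with $\R\not\models G'\sqsubseteq F'$. If $\T\models G\sqsubseteq F$, we use $\Pos$ to choose $G'$ with $\T\models G'\sqsubseteq F'$. In this second case $\I\not\models G\sqsubseteq F$, by minimality of $\rd(E)$. Then $\I\not\models G'\sqsubseteq F'$, and again $\R\not\models G'\sqsubseteq F'$. The resulting concept $E'$ has the profile of $E$. Hence $E'\sqsubseteq\exists r.F'$ holds in $\I$. By Lemma~\ref{lem:struct} and (\ref{eq:b}), it follows from $\T$ but not from $\R$.

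\medskip
A counterexample remains one if its right-hand side is replaced by a suitable top-level conjunct. By the two claims, if there is a counterexample, then there is one whose right-hand side $F_0$ is a concept name or a term of computably bounded height. For each of these finitely many $F_0$, add the subconcepts of $F_0$ to $S$. Whether $E\sqsubseteq F_0$ is a counterexample then depends only on the profile of $E$ for the enlarged set. So the height of $E$ can be bounded as well.
\end{proof}

\begin{theorem}\label{thm:check}
It is decidable whether a given repair $\R$ is optimal.
\end{theorem}

\begin{proof}
Put $\I=\I_\R$. If $\Theta(\I)\not\subseteq\Con(\R)$, then $\R$ is not optimal. By Proposition~\ref{prop:test} we can test this, and so we may assume $\Theta(\I)=\Con(\R)$. Let $\K$ be the canonical model of $\T$ over the subconcepts of $\T\cup\Req$. Let $\M$ be the disjoint union of the direct products $\K\times\I^j$ for $0\leq j\leq|\Delta^\I|$. In a direct product, the type of a tuple is the intersection of the types of its components.

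We show that $\R$ is not optimal iff some restriction $\J$ of $\M$ to a subset of its domain is a model of $\R$, refutes $\Req$, and satisfies $\Theta(\J)\not\subseteq\Con(\R)$. This condition is decidable by Proposition~\ref{prop:test}, and it is sufficient by Lemma~\ref{lem:crit}. For necessity, let $\R'$ be a strictly better repair. Let $\J$ be the restriction of $\M$ to the elements that satisfy all of $\Con(\R')$.

The restriction preserves types. Indeed, let $x\in\Delta^\J$ satisfy $\exists r.G$ in $\M$, and choose among its $r$-successors in $G^\M$ one, $y$, of maximal type. As $\M$ is finite, there is $G'\in\tp(y)$ such that the type of every instance of $G'$ includes $\tp(y)$. If $\R'\models E\sqsubseteq F$ and $y\in E^\M$, then $x$ satisfies $\exists r.(G'\sqcap E)$ and hence $\exists r.(G'\sqcap F)$. By maximality, the witness has the type of $y$. So $y\in F^\M$, which shows $y\in\Delta^\J$. Preservation of types follows by induction on concepts.

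Next, let $C\sqsubseteq D$ be in $\Req$, let $\tau=\{F\mid\R'\models C\sqsubseteq F\}$, and let $d_1,\dots,d_j$ be the elements of $\I$ whose types include $\tau$. The type of $x=(x_C,d_1,\dots,d_j)$ includes $\tau$. For the converse, choose for every other element of $\I$ a concept in $\tau$ that it does not satisfy, and let $E$ be the conjunction of these concepts with $C$. Then $E\in\tau$ and $E^\I=\{d_1,\dots,d_j\}$. If $F\in\tp(x)$, then $E\sqsubseteq F$ is in $\Theta(\I)=\Con(\R)$, and hence $F\in\tau$. So $\tp(x)=\tau$. Consequently $x$ belongs to $\J$ and violates $C\sqsubseteq D$.

Thus $\J$ is a model of $\R'$ that refutes $\Req$, and $\Con(\R)\subsetneq\Con(\R')\subseteq\Theta(\J)$.
\end{proof}

Enumerating all TBoxes and testing each of them finds an optimal repair if there is one. Together with the reduction from the halting problem, this determines the degree of the existence problem.

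\begin{corollary}
The existence of an optimal repair is $\Sigma^0_1$-complete. There is a procedure that returns an optimal repair whenever one exists.
\end{corollary}

\section{Conclusions}

We have determined how far the notion of optimal repair from \cite{BKNP18} can be realized for \el\ TBoxes. If the static part is cycle-restricted, an optimal repair always exists and can be computed, at a cost that is non-elementary in the worst case. For arbitrary static parts, optimal repairs can be recognized, but their existence is undecidable. These lower bounds give a reason for working with restricted notions such as gentle repairs \cite{BKNP18} and fixed-premise repairs \cite{Krie22}. No terminating method can turn every classical repair into an optimal one whenever this is possible and report failure otherwise.

Several questions remain. Our reduction uses the signature of the given TBox, and we do not know whether the existence problem stays undecidable if the signature must contain additional names. We have not determined the complexity of recognizing optimal repairs. Finally, our positive results concern TBoxes only. It would be interesting to combine them with the methods of \cite{BKKN21,BKKN22} in order to repair a TBox and its data together.

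\end{document}
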